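# Maximal $L^q$-regularity for the 1-Laplacian with a gradient term, and for nonlinear diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of 1-Laplace equations with a total variation term, such as $-\Delta_1u=g(u)|Du|+h(u)f$, are known to be $BV$ functions without jump part. We show that the gradient term yields a full derivative. Every locally bounded $BV$ solution of $\Delta_1u=|Du|+f$ with $f\in L^q_{\rm loc}$, $1\le q<\infty$, belongs to $W^{1,q}_{\rm loc}$, and it is continuous if $q\ge N$. The gradient estimate fails for $q=\infty$. The same mechanism gives maximal $L^q$-regularity, for all $1<q<\infty$, for a class of gradient flows that includes the total variation flow and the parabolic $p$-Laplace equation. The constant obtained is optimal for this class.

## 1. Introduction and results

### 1.1. The stationary problem

Let $\Omega\subset\mathbb R^N$ be open, $N\ge2$, and let $\Delta_1u=\operatorname{div}(Du/|Du|)$. Giachetti, Oliva and Petitta [GOP] construct bounded nonnegative solutions of

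$$-\Delta_1u=g(u)|Du|+h(u)f,\tag{1.1}$$

where $0\le f\in L^N$, and $g>0$ and $h\ge0$ may blow up at zero. A main theme of their work is that the gradient term regularizes. Without it nothing beyond $BV$ can be expected, since every monotone function of $x_1$ is 1-harmonic. With it, solutions have no jump part. We determine the exact strength of this effect.

When $g$ is continuous and does not vanish, whatever its sign, the substitution $u\mapsto-\int^ug$ reduces (1.1) to an equation of the form

$$\Delta_1u=|Du|+f.\tag{1.2}$$

For $f=0$ this is the level set equation of the inverse mean curvature flow. The best previous regularity results are the following.

* For data in Lebesgue spaces, solutions are in $BV$ and have no jump part. See [MS, LS] for absorption terms, and [ADS, GOP] and the recent [MOP] for reaction terms.
* For $f=0$, Huisken and Ilmanen [HI] constructed locally Lipschitz solutions. Chen and Lien [CL] recently proved that every locally bounded $BV$ solution is locally Lipschitz. The underlying gradient bounds come from differentiating the equation, which is not possible for $f\in L^q$.

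To my knowledge, for general $f\in L^q$ neither continuity nor the absence of a Cantor part was known, for any $q\le\infty$.

We use the standard notion of solution. A *calibration* of $u\in BV_{\rm loc}\cap L^\infty_{\rm loc}$ is a vector field $z$ such that $|z|\le1$, $\operatorname{div}z$ is a Radon measure, and $(z,Du)=|Du|$. Here $(z,Du)=\operatorname{div}(uz)-u^*\operatorname{div}z$ is Anzellotti's pairing and $u^*$ is the precise representative. We say that $u$ *solves* (1.2) if $\operatorname{div}z=|Du|+f$ for some calibration $z$.

**Theorem A.** *Let $1\le q<\infty$ and $f\in L^q_{\rm loc}(\Omega)$. Let $u\in BV_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$ solve (1.2). Then $u\in W^{1,q}_{\rm loc}(\Omega)$. If $B_{2R}\Subset\Omega$ and $\operatorname{osc}_{B_{2R}}u\le L$, then*

$$\int_{B_R}|\nabla u|^q\le C(N,q,L)\Big(R^{N-q}+\int_{B_{2R}}|f|^q\Big).\tag{1.3}$$

*If $q=N$, then $u$ is continuous. If $q>N$, then $u\in C^{0,1-N/q}_{\rm loc}(\Omega)$.*

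Thus $|Du|$ and $\Delta_1u$ are each as integrable as $f$, with no sign or smallness condition. This is the analogue for the 1-Laplacian of the maximal regularity that P.-L. Lions conjectured for viscous Hamilton–Jacobi equations (see [CG]). Section 4 shows that the conclusion cannot be improved, that boundedness cannot be dropped, and that $q=\infty$ must be excluded.

For (1.1) we need no assumption on the singularities at zero.

**Corollary B.** *Let $g>0$ and $h\ge0$ be continuous on $(0,\infty)$, and let $0\le f\in L^q_{\rm loc}(\Omega)$, $1\le q<\infty$. Let $0\le u\in BV_{\rm loc}\cap L^\infty_{\rm loc}$ have no jump part. Suppose $u$ has a calibration $z$ with*

$$-\operatorname{div}z\ge0\ \text{ in }\Omega,\qquad-\operatorname{div}z=g(u)|Du|+h(u)f\ \text{ on }\{u^*>0\}.$$

*Then:*

1. *$u\in W^{1,1}_{\rm loc}$, and $\max(u,\delta)\in W^{1,q}_{\rm loc}$ for every $\delta>0$.*
2. *If $q\ge N$, then $u$ is continuous.*
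3. *If $u>0$ a.e., then $u$ is locally bounded away from zero and $u\in W^{1,q}_{\rm loc}$.*

In particular, all the solutions constructed in [GOP] are continuous Sobolev functions. When $f>0$ and $h(0)=\infty$, they belong to $W^{1,N}_{\rm loc}$.

### 1.2. The evolution problem

Let $X$ be a $\sigma$-finite measure space, and write $T_kt=\max(-k,\min(t,k))$. Let $\mathcal E:L^2(X)\to[0,\infty]$ be convex and lower semicontinuous, with $\mathcal E(0)=0$. Assume the Bénilan–Crandall condition [BC]

$$\mathcal E\big(u-T_k(u-v)\big)+\mathcal E\big(v+T_k(u-v)\big)\le\mathcal E(u)+\mathcal E(v)\qquad(u,v\in L^2,\ k>0).\tag{1.4}$$

Local energies $\int_\Omega j(x,\nabla u)$ satisfy (1.4), with Dirichlet or Neumann conditions, because the operation exchanges $\nabla u$ and $\nabla v$ on $\{|u-v|<k\}$. Condition (1.4) passes to lower semicontinuous envelopes, so it holds for the total variation. By convexity it also holds for nonlocal energies $\iint j(x,y,u(x)-u(y))$.

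Let $Q=(0,T)\times X$ and $f\in L^2(Q)$. By Brezis' theorem [Br, Theorem 3.6], there is a unique $u\in W^{1,2}(0,T;L^2(X))$ with

$$u'+\xi=f,\qquad\xi(t)\in\partial\mathcal E(u(t))\ \text{ for a.e. }t,\qquad u(0)=0.\tag{1.5}$$

This is maximal $L^2$-regularity; see [CM] for second-order consequences for the $p$-Laplacian. For linear operators, Lamberton [La] proved maximal $L^q$-regularity for $1<q<\infty$. I know of no such result for $q\ne2$ for the total variation flow, or for the $p$-Laplacian with general $p$.

**Theorem C.** *Let $1<q<\infty$, $q^*=\max(q,\frac q{q-1})$ and $f\in L^2(Q)\cap L^q(Q)$. The solution of (1.5) satisfies*

$$\|u'-\xi\|_{L^q(Q)}\le(q^*-1)\|f\|_{L^q(Q)}.\tag{1.6}$$

*No smaller constant works for all $T$, even for the heat equation on the circle. If $f\in L^2(Q)\cap L^1(Q)$, then for all $\lambda>0$*

$$\lambda\,\big|\{\max(|u'|,|\xi|)\ge\lambda\}\big|\le\|f\|_{L^1(Q)}.\tag{1.7}$$

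For example, let $1\le p<\infty$ and let $\Omega$ be any open set. The solution of $u_t-\Delta_pu=f$ with zero initial and boundary data satisfies

$$\|u_t\|_{L^q}\le\frac{q^*}2\|f\|_{L^q},\qquad\|\Delta_pu\|_{L^q}\le\frac{q^*}2\|f\|_{L^q}.$$

An initial value $u_0$ with $\xi_0\in\partial\mathcal E(u_0)\cap L^q$ is covered by applying the theorem to $\mathcal E(u_0+\cdot)-\mathcal E(u_0)-\langle\xi_0,\cdot\rangle$ and $f-\xi_0$.

### 1.3. Method and sources

The level sets of a solution of (1.2) move with speed $1/(H-f)$, where $H$ is their mean curvature. So (1.2) is a parabolic equation in which $u$ plays the role of time. In both theorems an obstacle-type problem measures the energy carried by curvature above a height $\lambda$, and we follow this quantity along the flow. Its derivative is controlled by one of Burkholder's special functions. Integration in $\lambda$ then gives the $L^q$ estimate, without differentiating $f$.

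The special functions come from martingale theory [Bu1, Bu2], and their integration in $\lambda$ appears in [BM]. Obstacle problems were recently used to estimate linear singular integrals by Ouyang, Spector and Stockdale [OSS]; see also Guerra's work [Gu] on the Burkholder function. The obstacle problem of Section 2 is a version for functions of the one that defines the variational mean curvature [BGT]. The comparison in Lemma 3.2 uses paired exponential test functions, in the spirit of [MS].

## 2. The a priori estimate

In this section all integrals are over a flat torus $\mathbb T$.

**Proposition 2.1.** *Let $v$ be Lipschitz on $\mathbb T$, with a calibration $\zeta$ such that $H=\operatorname{div}\zeta\in L^\infty$. If $s>2$ and $\gamma\ge s/(s-2)$, then*

$$\int e^{-\gamma v}|\nabla v|^s\le\Big(\frac s2\Big)^s\int e^{-\gamma v}\,\big|H-|\nabla v|\big|^s.$$

*Proof.* Put

$$w=|\nabla v|,\qquad U=e^{-\gamma v},\qquad M=\max(H,w),\qquad\phi=|H-w|,$$

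and let $J(V)=\int|DV|$. Since $|\zeta|\le1$, we have $\int HV\le J(V)$ for all $V\in BV(\mathbb T)$. Equality holds for $V=U$, because $-\zeta\cdot\nabla U=\gamma Uw=|\nabla U|$. Hence

$$J(V)\ge J(U)+\int H(V-U)\qquad(V\in BV(\mathbb T)).\tag{2.1}$$

We also use the standard inequality

$$J(V\vee V')+J(V\wedge V')\le J(V)+J(V').\tag{2.2}$$

For a Lipschitz function $Y$ put $Y^r(x)=\max_{|y|\le r}Y(x+y)$. As $r\downarrow0$, the quotient $(Y^r-Y)/r$ tends to $|\nabla Y|$ boundedly and almost everywhere.

**Step 1: an obstacle problem.** For Lipschitz $Y$ and $\sigma>0$ define

$$\mathcal D_\sigma(Y)=\sup\Big\{J(Y)-J(V)-\sigma\int(Y-V):\ V\in BV(\mathbb T),\ V\le Y\Big\}\in[0,J(Y)].$$

Replacing $V$ by $V\vee\min Y$ strictly increases the expression unless $V\ge\min Y$. So maximizers exist and form a compact subset of $L^1$.

Suppose $Y\le Y'$, and let $V,V'$ be maximizers for $Y,Y'$. Then $V\wedge V'$ is admissible for $Y$ and $V\vee V'$ is admissible for $Y'$. By (2.2), both are maximizers. It follows that each $Y$ has a largest maximizer $P_\sigma Y$, and that $P_\sigma$ preserves order.

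The map $P_\sigma$ commutes with translations and with addition of constants. Hence $P_\sigma Y$ is Lipschitz. Moreover $Y(\cdot+y)\le Y^r$ for $|y|\le r$, so

$$(P_\sigma Y)^r\le P_\sigma(Y^r).\tag{2.3}$$

The function $\sigma\mapsto\mathcal D_\sigma(Y)$ is a supremum of affine functions. It is therefore convex, and

$$\partial_\sigma\mathcal D_\sigma(Y)=-\int(Y-P_\sigma Y)\quad\text{for a.e. }\sigma.\tag{2.4}$$

Write $\mathcal D(\sigma)=\mathcal D_\sigma(U)$. For $\sigma>\|H\|_\infty$, (2.1) gives $P_\sigma U=U$, and then (2.3) gives $P_\sigma(U^r)=U^r$. Thus $\mathcal D(\sigma)=\mathcal D_\sigma(U^r)=0$ for these $\sigma$.

**Step 2: an upper bound.** Fix $\lambda>0$. By (2.4),

$$\mathcal D_\lambda(U^r)-\mathcal D_\lambda(U)=\int_\lambda^\infty\!\!\int\Big[(U^r-U)-\big(P_\sigma(U^r)-P_\sigma U\big)\Big]\,dx\,d\sigma.$$

The inner integral vanishes for $\sigma>\|H\|_\infty$. By (2.3), it is at most $\int(U^r-U)-\int\big((P_\sigma U)^r-P_\sigma U\big)$. After division by $r$, this last quantity is uniformly bounded above, and for a.e. $\sigma$ it tends to

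$$J(U)-J(P_\sigma U)=\mathcal D(\sigma)-\sigma\mathcal D'(\sigma).$$

Fatou's lemma and an integration by parts give

$$\limsup_{r\downarrow0}\frac{\mathcal D_\lambda(U^r)-\mathcal D_\lambda(U)}r\le\lambda\mathcal D(\lambda)+2\int_\lambda^\infty\mathcal D(\sigma)\,d\sigma.\tag{2.5}$$

**Step 3: a lower bound.** Let $Y$ be Lipschitz and let $V=P_\lambda U$. Use $V\wedge Y$ as a competitor for $Y$, and apply (2.2) and then (2.1):

$$\begin{aligned}\mathcal D_\lambda(Y)&\ge J(Y)-J(V\wedge Y)-\lambda\int(Y-V\wedge Y)\\&\ge J(V\vee Y)-J(V)-\lambda\int(V\vee Y-V)\\&\ge\mathcal D_\lambda(U)+\int(H-\lambda)(V\vee Y-U).\end{aligned}$$

Since $V\le U$, the function $V\vee Y-U$ lies between $Y-U$ and $(Y-U)_+$. With $\kappa(a,b)=\min(ab,ab_+)$, we get

$$\mathcal D_\lambda(Y)-\mathcal D_\lambda(U)\ge\int\kappa(H-\lambda,Y-U).\tag{2.6}$$

The function $\kappa$ is continuous and positively homogeneous in $b$. It equals $ab$ if $\max(a,b)>0$, and it vanishes otherwise. In particular,

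$$\kappa(H-\lambda,w-\lambda)=(M-\lambda)_+(M-\lambda-\phi).$$

**Step 4: conclusion.** Take $Y=(1-\gamma\lambda r)U^r$ with $r$ small. Then $\mathcal D_\lambda(Y)=(1-\gamma\lambda r)\mathcal D_\lambda(U^r)$ by homogeneity. Also $(Y-U)/r\to\gamma U(w-\lambda)$ boundedly and almost everywhere. Dividing (2.6) by $r$ and using (2.5), we obtain

$$\gamma\int U\,(M-\lambda)_+(M-\lambda-\phi)\le2\int_\lambda^\infty\mathcal D(\sigma)\,d\sigma-(\gamma-1)\lambda\mathcal D(\lambda).$$

Multiply by $\lambda^{s-3}$ and integrate over $(0,\infty)$. Fubini's theorem applies because all functions involved are bounded and vanish for large $\lambda$. The right side becomes

$$\Big(\frac2{s-2}-\gamma+1\Big)\int_0^\infty\lambda^{s-2}\mathcal D(\lambda)\,d\lambda\le0.$$

On the left side we use

$$\int_0^\infty\lambda^{s-3}(M-\lambda)_+(M-\lambda-\phi)\,d\lambda=\frac{2M^{s-1}}{s(s-1)(s-2)}\Big(M-\frac s2\phi\Big).\tag{2.7}$$

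Thus $\int UM^s\le\frac s2\int UM^{s-1}\phi$. Hölder's inequality and $w\le M$ finish the proof. ∎

## 3. Proof of Theorem A

### 3.1. Pairings and a class of functions

Let $a,b\in BV_{\rm loc}\cap L^\infty_{\rm loc}$ have no jump part, and identify them with their precise representatives. Let $z$ be a bounded vector field whose divergence is a Radon measure. Let $\psi$ be continuous and piecewise $C^1$. We use these standard rules (see [An], [CD, §§3–4] and [AFP, §§3.9–3.10]):

* $|(z,Da)|\le\|z\|_\infty|Da|$, and $(z,Da)=z\cdot\nabla a$ if $a\in W^{1,1}_{\rm loc}$.
* $|Da|(\{a=c\})=0$ for each constant $c$, and $|D\psi(a)|=|\psi'(a)||Da|$.
* $(z,D\psi(a))=\psi'(a)(z,Da)$ and $(bz,Da)=b\,(z,Da)$.

We recall why a solution of (1.2) has no jump part. Orient the jump set $J_u$ so that $u^+>u^-$, and let $t^\pm\in[-1,1]$ be the normal traces of $z$ on it. On $J_u$ we have, by [CD, §§2–3],

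$$(z,Du)=\tfrac12(t^++t^-)|Du|,\qquad\operatorname{div}z=(t^+-t^-)\mathcal H^{N-1}.$$

So $t^+=t^-=1$, and $\operatorname{div}z$ does not charge $J_u$. The equation then gives $|Du|(J_u)=0$.

For $0\le f\in L^1_{\rm loc}$, let $\mathcal S(f)$ be the class of $u\in BV_{\rm loc}\cap L^\infty_{\rm loc}$ without jump part that have two calibrations $z_+,z_-$ satisfying

$$\operatorname{div}z_+\le|Du|+f,\qquad\operatorname{div}z_-\ge|Du|-f.$$

Solutions of (1.2) belong to $\mathcal S(|f|)$. **We prove Theorem A for every $u\in\mathcal S(f)$.**

By scaling and adding a constant, we may assume that $R=1$ and $0\le u\le L$ in $B_2$. Since $\operatorname{div}(e^{-u}z_\pm)=e^{-u}(\operatorname{div}z_\pm-|Du|)$, we have

$$\pm\operatorname{div}(e^{-u}z_\pm)\le f\quad\text{in }B_2.\tag{3.1}$$

We regard $B_2$ as a subset of $\mathbb T=\mathbb R^N/6\mathbb Z^N$.

### 3.2. Lipschitz solutions

**Lemma 3.1.** *Let $F\in C^\infty(\mathbb T\times\mathbb R)$ satisfy $\partial_tF(x,t)\ge\varepsilon>0$ and $F(x,0)\le0\le F(x,L)$. Then there is a Lipschitz function $v:\mathbb T\to[0,L]$ with a calibration $\zeta$ such that $\operatorname{div}\zeta=|\nabla v|+F(x,v)$.*

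*Proof.* We use elliptic regularization, as in [HI]. For $0<\delta<1$ consider

$$\operatorname{div}\frac{\nabla v_\delta}{W_\delta}=W_\delta-\delta+F(x,v_\delta),\qquad W_\delta=\sqrt{\delta^2+|\nabla v_\delta|^2}.$$

Evaluating at extrema shows that a smooth solution satisfies $0\le v_\delta\le L$. Differentiating in a direction $e$ and evaluating at a maximum of $\partial_ev_\delta$ gives

$$|\nabla v_\delta|\le\varepsilon^{-1}\max_{\mathbb T\times[0,L]}|\nabla_xF|.$$

The same bounds hold with $F$ replaced by $\tau F+(1-\tau)\varepsilon t$ for $0\le\tau\le1$, and $0$ is a solution when $\tau=0$. For fixed $\delta$ the equation is uniformly elliptic under these bounds, so $C^{2,\alpha}$ estimates follow [GT, Chapters 6 and 13]. The linearization is invertible because $\partial_tF>0$. The continuity method therefore gives a smooth solution $v_\delta$.

Put $\zeta_\delta=\nabla v_\delta/W_\delta$. Along a sequence $\delta\to0$, we have $v_\delta\to v$ uniformly, while $\zeta_\delta\to\zeta$ and $W_\delta\to W$ weakly$^*$ in $L^\infty$. Then $|\zeta|\le1$, $W\ge|\nabla v|$ and $\operatorname{div}\zeta=W+F(x,v)$. Passing to the limit in

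$$W_\delta-\delta^2/W_\delta=\zeta_\delta\cdot\nabla v_\delta=\operatorname{div}(v_\delta\zeta_\delta)-v_\delta\operatorname{div}\zeta_\delta$$

gives $W=\zeta\cdot\nabla v\le|\nabla v|$. Hence $W=\zeta\cdot\nabla v=|\nabla v|$. ∎

### 3.3. A nonlinear Calderón–Zygmund decomposition

The next lemma localizes Proposition 2.1 and transfers it to $BV$ solutions with integrable data.

**Lemma 3.2.** *Let $s\ge4$ and $\lambda>0$, and put*

$$I(\lambda)=\int_{B_2}\min(f,\lambda)^{s-1}f+\lambda^{s/2}.$$

*There is $v_\lambda\in W^{1,s}(B_1)$ with $0\le v_\lambda\le L$ and*

$$\int_{B_1}|\nabla v_\lambda|^s+\lambda^s\,|B_1\cap\{v_\lambda\ne u\}|\le C(N,s,L)\,I(\lambda).$$

*Proof.* Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. For $\varepsilon>0$ let $\theta(t)=\tanh(t/\varepsilon)$. Choose a smooth $u_\varepsilon:\mathbb T\to[0,L]$ with $\|u_\varepsilon-u\|_{L^s(B_2)}\le\varepsilon^2$. Let $v,\zeta$ be given by Lemma 3.1 for

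$$F(x,t)=\lambda\eta(x)\,\theta(t-u_\varepsilon(x))+\varepsilon t.$$

Put $d=v-u$ and $G=\lambda\eta\,\theta(d)$, with $G=0$ outside $B_2$. Since $\theta$ is $1/\varepsilon$-Lipschitz,

$$\operatorname{div}\zeta=|\nabla v|+G+E,\qquad\|E\|_{L^s(\mathbb T)}\le C(\lambda+1)\varepsilon.\tag{3.2}$$

We estimate $G$ by comparing $v$ with $u$. Let

$$\beta=|\theta|^{s-2}\theta,\qquad\beta_\pm=\beta\,\mathbf 1_{\{\pm t>0\}},\qquad\alpha_\pm(t)=\int_0^te^\sigma\beta_\pm'(\sigma)\,d\sigma.$$

The functions $\beta_\pm$ are $C^1$ and nondecreasing, and $\pm\beta_\pm\ge0$. In $B_2$ define

$$Z_\pm=\alpha_\pm(d)e^{-v}\zeta-\beta_\pm(d)e^{-u}z_\pm.$$

Because $\alpha_\pm'(d)e^{-v}=\beta_\pm'(d)e^{-u}$, the rules of §3.1 give

$$\operatorname{div}Z_\pm=\alpha_\pm(d)e^{-v}(G+E)-\beta_\pm(d)\operatorname{div}(e^{-u}z_\pm)+\beta_\pm'(d)e^{-u}\,(\zeta-z_\pm,Dd).$$

The last term is nonnegative, since

$$(\zeta-z_\pm,Dd)=\big(|\nabla v|-z_\pm\cdot\nabla v\big)+\big(|Du|-(\zeta,Du)\big)\ge0.$$

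For $\sigma$ between $0$ and $d$, the number $e^{\sigma-v}$ lies between $e^{-v}$ and $e^{-u}$. Hence $(\alpha_++\alpha_-)(d)\,e^{-v}=\rho\,\beta(d)$ for a function $\rho$ with $e^{-L}\le\rho\le1$. By (3.1), the field $Z=Z_++Z_-$ satisfies

$$\operatorname{div}Z\ge\rho\,\beta(d)(G+E)-|\beta(d)|f,\qquad|Z|\le2|\beta(d)|.$$

Test this inequality with $(\lambda\eta)^{s-1}$. Since $(\lambda\eta)^{s-1}\beta(d)=|G|^{s-2}G$ and $|\theta|\le1$, we get

$$e^{-L}\int|G|^s\le\int|G|^{s-1}f+\int|G|^{s-1}|E|+C\lambda\int|G|^{s-2}.$$

Where $f\le\frac12e^{-L}|G|$, the first term on the right is absorbed by the left side. Elsewhere $|G|\le C\min(f,\lambda)$, because $|G|\le\lambda$. Young's inequality for the other two terms now gives

$$\int|G|^s\le CI(\lambda)+C\|E\|_s^s.$$

By (3.2) and Proposition 2.1 with $\gamma=2$, the integral $\int|\nabla v|^s$ satisfies a bound of the same form.

Let $\varepsilon\to0$. Along a subsequence, $v$ converges weakly in $W^{1,s}$ and almost everywhere to a function $v_\lambda$. On $B_1\cap\{v_\lambda\ne u\}$ we have $|G|\to\lambda$ almost everywhere. Lower semicontinuity and Fatou's lemma finish the proof. ∎

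### 3.4. Completion of the proof

Take $s=2q+2$ and put $A_\lambda=B_1\cap\{v_\lambda\ne u\}$. Let $\nabla u$ denote the density of the absolutely continuous part of $Du$. By locality of approximate gradients [AFP, Proposition 3.73 and Theorem 3.83], $\nabla v_\lambda=\nabla u$ a.e. in $B_1\setminus A_\lambda$.

**There is no singular part.** Since $f\in L^1(B_2)$ and $s>2$, dominated convergence gives $\lambda^{1-s}I(\lambda)\to0$ as $\lambda\to\infty$. Hence $|A_\lambda|\to0$, and Hölder's inequality gives

$$\int_{A_\lambda}|\nabla v_\lambda|\le C\lambda^{1-s}I(\lambda)\to0.$$

So $v_\lambda\to u$ and $\nabla v_\lambda\to\nabla u$ in $L^1(B_1)$. Therefore $u\in W^{1,1}(B_1)$.

**The estimate (1.3).** For $q=1$, test $\operatorname{div}z_-\ge|Du|-f$ with $\eta$. For $q>1$, Lemma 3.2 and Chebyshev's inequality give

$$|B_1\cap\{|\nabla u|>\lambda\}|\le C\lambda^{-s}\int_{B_2}\min(f,\lambda)^{s-1}f+C\lambda^{-q-1}.$$

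Multiply by $\lambda^{q-1}$ and integrate over $(1,\infty)$. This proves (1.3), because

$$\int_0^\infty\lambda^{q-1-s}\min(f,\lambda)^{s-1}f\,d\lambda=\Big(\frac1{q-1}+\frac1{s-q}\Big)f^q.$$

For $q>N$, Hölder continuity follows from Morrey's inequality.

**Continuity for $q=N$.** Let $B\Subset B_2$ be a ball. Suppose that $b=(u-k)_+$ or $b=(k-u)_+$ belongs to $W^{1,1}_0(B)$. Testing the corresponding inequality in (3.1) with $b$ gives

$$e^{-L}\int_B|\nabla b|\le\int_Bfb\le C_N\|f\|_{L^N(B)}\int_B|\nabla b|.$$

So $b=0$ if $B$ is small. Thus, around any point and for some $r_0>0$,

$$\big(\operatorname{osc}_{B_\rho}u\big)^N\le\big(\operatorname{osc}_{\partial B_\rho}u\big)^N\le C\rho\int_{\partial B_\rho}|\nabla u|^N\quad\text{for a.e. }\rho<r_0.$$

The second inequality is Morrey's inequality on the sphere. Integrating against $d\rho/\rho$ over $(r,r_0)$ gives

$$(\operatorname{osc}_{B_r}u)^N\log(r_0/r)\le C\int_{B_{r_0}}|\nabla u|^N.$$

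Hence $u$ has a continuous representative. ∎

## 4. Singular problems and sharpness

**Proof of Corollary B.** The statements are local, so we may assume $u$ is bounded. Fix $\delta>0$ and put

$$v=-\int_\delta^{\max(u,\delta)}g(t)\,dt.$$

Then $|Dv|=\mathbf 1_{\{u>\delta\}}g(u)|Du|$. The field $z_-=-z$ is a calibration of $v$, and $\operatorname{div}z_-\ge|Dv|$.

Next let

$$k=\max\Big(\frac2\delta,\ \max_{[\delta/2,\delta]}g\Big),\qquad\psi(t)=\min\big(1,(1+k(t-\delta))_+\big).$$

Then $\psi=0$ on $[0,\delta/2]$, $\psi=1$ on $[\delta,\infty)$, and $\psi g\le\psi'$ wherever $\psi'$ exists in $(0,\delta)$. So $z_+=-\psi(u)z$ is also a calibration of $v$, and

$$\operatorname{div}z_+=(\psi g-\psi')(u)\,|Du|+(\psi h)(u)f\le|Dv|+C_\delta f.$$

Thus $v\in\mathcal S(C_\delta f)$. By Section 3, $v\in W^{1,q}_{\rm loc}$, and $v$ is continuous if $q\ge N$. The same holds for $\max(u,\delta)$, which is a $C^1$ function of $v$.

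It follows that the singular part of $Du$ is concentrated on $\{u=0\}$, a set that $|Du|$ does not charge. This proves (1). Statement (2) follows because $\max(u,\delta)\to u$ uniformly.

For (3), let $b=(\delta-u)_+$ and $m\ge1$. Since $\operatorname{div}z\le0$, we have $\operatorname{div}(b^mz)\le-|D(b^m)|$. Hence $\int\varphi|D(b^m)|\le\int b^m|\nabla\varphi|$ for nonnegative test functions $\varphi$. The Sobolev inequality gives

$$\|\varphi b^m\|_{N/(N-1)}\le C\|b^m\nabla\varphi\|_1.$$

Moser's iteration with $m=(\frac N{N-1})^j$ yields

$$\sup_{B_R}b\le CR^{-N}\int_{B_{2R}}b\le C\delta R^{-N}|B_{2R}\cap\{u<\delta\}|.$$

If $u>0$ a.e., the right side is at most $\delta/2$ for small $\delta$. Then $u\ge\delta/2$ in $B_R$, and (1) gives $u\in W^{1,q}_{\rm loc}$. ∎

**Application to [GOP].** Bounded solutions in the sense of [GOP, Definition 3.1] have no jump part, by the argument in §3.1. They therefore satisfy the hypotheses of Corollary B.

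For the solutions of [GOP, Theorem 5.3], the absence of jumps and the inequality $-\operatorname{div}z\ge0$ are established in the proof of that theorem. The calibration condition is stated there for $\mathbf 1_{\{u>0\}}z$. This gives the same pairing with $Du$ as $z$ does, because $\operatorname{div}(\mathbf 1_{\{u=0\}}z)$ is concentrated on $\{u^*=0\}$.

**Sharpness of Theorem A.**

*(a) The conclusion is optimal.* Any nondecreasing absolutely continuous function $u=u(x_1)$ solves (1.2) with $z=e_1$ and $f=-u'$. Here $|\nabla u|=|f|$.

*(b) Boundedness is needed.* The function $u=(N-1)\log|x|$, with $z=x/|x|$, satisfies $\operatorname{div}z=z\cdot\nabla u=|\nabla u|$. It does not belong to $W^{1,N}_{\rm loc}$.

*(c) The case $q=\infty$ fails, even for continuous $f$.* Near the origin of $\mathbb R^2$ put

$$\rho=(x^4+y^2)^{1/4},\qquad\tau=\log(1/\rho),\qquad\ell=\log\tau,\qquad u=\ell y+\tfrac12\ell^2x^2.$$

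For $i+j\in\{1,2\}$ we have $|\partial_x^i\partial_y^j\ell|\le C\rho^{-i-2j}/\tau$. Therefore

$$u_x=O(\ell^2\rho),\qquad u_y=\ell+O(\ell/\tau),$$

$$u_{xx}=\ell^2+O(\ell/\tau),\qquad u_{xy}=O\big(\ell/(\rho\tau)\big),\qquad u_{yy}=O\big(\ell/(\rho^2\tau)\big).$$

It follows that $|\nabla u|=\ell+O(\ell/\tau)$ is unbounded, while

$$\Delta_1u=\frac{u_y^2u_{xx}-2u_xu_yu_{xy}+u_x^2u_{yy}}{|\nabla u|^3}=\ell+O(\ell^2/\tau).$$

So $f=\Delta_1u-|\nabla u|$ tends to $0$ at the origin. The equation holds across the origin because $\nabla u/|\nabla u|$ is bounded. Adding dummy variables gives examples for all $N\ge2$.

## 5. Proof of Theorem C

For $a,b\in\mathbb R$ write $M=\max(|a|,|b|)$ and $\phi=|a-b|$. Then $|a+b|=2M-\phi$ and $ab=M(M-\phi)$. For $\lambda>0$ define

$$\Psi_\lambda(a,b)=\min(M,\lambda)\big(\min(M,\lambda)-\phi\big)=\begin{cases}ab,&M\le\lambda,\\ \lambda^2-\lambda|a-b|,&M\ge\lambda,\end{cases}$$

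$$\Phi_\lambda(a,b)=ab+\Psi_\lambda(a,-b)=(M-\lambda)_+(M-\lambda-\phi).$$

Both functions are continuous and bounded in absolute value by $3M^2$.

**Lemma 5.1.** *For all real $a,b,d$,*

$$\lambda|d+b|-\lambda|d-T_\lambda d|-a\,T_\lambda d\ge\Psi_\lambda(a,b).$$

*Proof.* For $\pm d\ge\lambda$, the left side is at least $\lambda^2\pm\lambda(b-a)$, and hence at least $\lambda^2-\lambda|a-b|$. For $|d|\le\lambda$, it equals $\lambda|d+b|-ad$.

If $M>\lambda$, the latter function is monotone on $[-\lambda,\lambda]$. Its minimum is then attained at an endpoint, where the first bound applies.

If $M\le\lambda$, then $\lambda|d+b|-ad\ge a(d+b)-ad=ab$. Also $\lambda^2\pm\lambda(b-a)-ab=(\lambda\mp a)(\lambda\pm b)\ge0$. ∎

On $\{\mathcal E<\infty\}$ define

$$\mathcal E_\lambda(u)=\inf_{v\in L^2}\big\{\mathcal E(v)+\lambda\|u-v\|_1\big\},\qquad\mathcal D_\lambda(u)=\mathcal E(u)-\mathcal E_\lambda(u).$$

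Both are finite and nonnegative, and both vanish at $0$.

**Lemma 5.2.** *Let $a\in\partial\mathcal E(u)$, $b\in L^2$ and $r>0$. If $y=u+rb$ has finite energy, then*

$$\mathcal E_\lambda(y)-\mathcal E_\lambda(u)\ge r\int_X\Psi_\lambda(a,b),\qquad\mathcal D_\lambda(y)-\mathcal D_\lambda(u)\ge r\int_X\Phi_\lambda(a,b).$$

*Proof.* Note that $d-T_\lambda d\in L^1$ whenever $d\in L^2$.

For the first inequality, take $v$ of finite energy with $y-v\in L^1$. Write $u-v=rd$ and $\tau=T_\lambda d$. By (1.4) with $k=r\lambda$, and the subgradient inequality,

$$\mathcal E(v+r\tau)\le\mathcal E(v)+\mathcal E(u)-\mathcal E(u-r\tau)\le\mathcal E(v)+r\int a\tau.$$

Using $v+r\tau$ as a competitor for $\mathcal E_\lambda(u)$, we get

$$\mathcal E(v)+\lambda\|y-v\|_1-\mathcal E_\lambda(u)\ge r\int\big(\lambda|d+b|-\lambda|d-\tau|-a\tau\big).$$

Apply Lemma 5.1 and take the infimum over $v$.

For the second inequality, take $v$ of finite energy with $u-v\in L^1$. Now write $y-v=rd$ and $\tau=T_\lambda d$. In the same way,

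$$\mathcal E(y)-\mathcal E(v+r\tau)\ge\mathcal E(y-r\tau)-\mathcal E(v)\ge\mathcal E(u)-\mathcal E(v)+r\int a(b-\tau).$$

Using $v+r\tau$ as a competitor for $\mathcal E_\lambda(y)$, we get

$$\mathcal D_\lambda(y)\ge\big[\mathcal E(u)-\mathcal E(v)-\lambda\|u-v\|_1\big]+r\int\big(ab+\lambda|d-b|-\lambda|d-\tau|-a\tau\big).$$

By Lemma 5.1, the integrand is at least $ab+\Psi_\lambda(a,-b)=\Phi_\lambda(a,b)$. Take the supremum over $v$. ∎

**The basic inequalities.** Extend the solution of (1.5) by $u(t)=0$ for $t<0$, and put $b_r(t)=(u(t-r)-u(t))/r$. For a.e. $t\in(0,T)$, Lemma 5.2 gives

$$r\int_X\Psi_\lambda(\xi(t),b_r(t))\le\mathcal E_\lambda(u(t-r))-\mathcal E_\lambda(u(t)).$$

For a.e. $t_0\in(0,r)$, sum this over the times $t_0,t_0+r,\dots$ that lie in $(0,T)$. The right side telescopes to a nonpositive number. Integrating in $t_0$ gives $\int_Q\Psi_\lambda(\xi,b_r)\le0$. The same argument applies to $\Phi_\lambda$ and $\mathcal D_\lambda$.

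As $r\to0$ we have $b_r\to-u'$ in $L^2(Q)$. Both integrands are continuous with quadratic growth, so

$$\int_Q\Psi_\lambda(\xi,-u')\le0,\qquad\int_Q\Phi_\lambda(\xi,-u')\le0\qquad(\lambda>0).\tag{5.1}$$

From now on $(a,b)=(\xi,-u')$, so that $M=\max(|\xi|,|u'|)$ and $\phi=|f|$. The first inequality in (5.1) gives $\int_Q\min(M,\lambda)^2\le\lambda\|f\|_1$, which proves (1.7). Letting $\lambda\to\infty$ in the same inequality gives $\int_Q\xi u'\ge0$, which is (1.6) for $q=2$.

**The case $q\ne2$.** Put

$$\Theta=M^{q-1}\Big(M-\frac{q^*}2\phi\Big),\qquad\Theta_n=\begin{cases}\displaystyle\int_0^n\lambda^{q-3}\Phi_\lambda\,d\lambda,&q>2,\\[2mm] \displaystyle\int_{1/n}^\infty\lambda^{q-3}\Psi_\lambda\,d\lambda,&q<2.\end{cases}$$

Since $M\in L^2(Q)$, Fubini's theorem and (5.1) give $\int_Q\Theta_n\le0$.

As $n\to\infty$, we have $\Theta_n\to c_q\Theta$ pointwise, with $c_q>0$. For $q>2$ this is (2.7). For $q<2$ the limit is

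$$\frac{M^q}q-\frac{M^{q-1}\phi}{q-1}+\frac{M^{q-1}(M-\phi)}{2-q}=\frac{2\,\Theta}{q(2-q)}.$$

As $\lambda$ increases, $\Phi_\lambda$ changes sign at most once, from positive to negative. Likewise $\Psi_\lambda$ changes sign at most once, from negative to positive. In both cases

$$\Theta_n\ge\min(0,c_q\Theta)\ge-C_q|f|^q.$$

Fatou's lemma shows that $\Theta$ is integrable and $\int_Q\Theta\le0$.

Burkholder's elementary inequality [Bu2] states that, for $x,y\ge0$,

$$y^q-(q^*-1)^qx^q\le q(1-1/q^*)^{q-1}\big(y-(q^*-1)x\big)(x+y)^{q-1}.$$

Take $x=|f|/2$ and $y=|u'-\xi|/2$, so that $x+y=M$. The right side is then a positive multiple of $\Theta$. Integration over $Q$ proves (1.6).

**Optimality.** We use Bourgain's transference argument, as in [GMS]. Suppose (1.6) holds with a constant $c$ for the heat equation on $\mathbb R/2\pi\mathbb Z$, for every $T$. Apply it to a trigonometric polynomial in $(t,x)$ that has been cut off near $t=0$, and let $T\to\infty$. This shows that the Fourier multiplier

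$$\mu(\omega,k)=\frac{i\omega-k^2}{i\omega+k^2}$$

has $L^q$ norm at most $c$ on real trigonometric polynomials of mean zero.

For $1\le j\le n$, let $d_j(\theta_1,\dots,\theta_j)$ be a real trigonometric polynomial with zero mean in $\theta_j$, and let $\epsilon_j=\pm1$. For a large integer $K$, replace $\theta_j$ by $\theta_j+K^{3^j}t$ if $\epsilon_j=1$, and by $\theta_j+K^{3^j}x$ if $\epsilon_j=-1$. As $K\to\infty$, the multiplier $\mu$ tends to $\epsilon_j$ on each frequency of $d_j$. Apply the multiplier bound in $(t,x)$, integrate its $q$-th power in $\theta$, and let $K\to\infty$. We obtain

$$\Big\|\sum\epsilon_jd_j\Big\|_q\le c\,\Big\|\sum d_j\Big\|_q.$$

By density, this holds for all real dyadic martingale differences. Burkholder [Bu1] proved that the best constant in that inequality is $q^*-1$. Hence $c\ge q^*-1$. ∎

## References

[ADS] F. Andreu, A. Dall'Aglio, S. Segura de León, Bounded solutions to the 1-Laplacian equation with a critical gradient term, *Asymptot. Anal.* 80 (2012).

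[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.

[An] G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, *Ann. Mat. Pura Appl.* 135 (1983).

[BC] Ph. Bénilan, M. G. Crandall, Completely accretive operators, in *Semigroup Theory and Evolution Equations*, Dekker, 1991.

[BGT] E. Barozzi, E. Gonzalez, I. Tamanini, The mean curvature of a set of finite perimeter, *Proc. Amer. Math. Soc.* 99 (1987).

[BM] A. Baernstein II, S. Montgomery-Smith, Some conjectures about integral means of $\partial f$ and $\bar\partial f$, in *Complex Analysis and Differential Equations*, Uppsala, 1999.

[Br] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[Bu1] D. L. Burkholder, Boundary value problems and sharp inequalities for martingale transforms, *Ann. Probab.* 12 (1984).

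[Bu2] D. L. Burkholder, Sharp inequalities for martingales and stochastic integrals, *Astérisque* 157–158 (1988).

[CD] G. Crasta, V. De Cicco, Anzellotti's pairing theory and the Gauss–Green theorem, *Adv. Math.* 343 (2019).

[CG] M. Cirant, A. Goffi, On the problem of maximal $L^q$-regularity for viscous Hamilton–Jacobi equations, *Arch. Ration. Mech. Anal.* 240 (2021).

[CL] W.-C. Chen, C.-K. Lien, Local regularity and $p$-harmonic approximation for weak inverse mean curvature flow, arXiv:2611.10533.

[CM] A. Cianchi, V. Maz'ya, Second-order regularity for parabolic $p$-Laplace problems, arXiv:1810.08153.

[GMS] S. Geiss, S. Montgomery-Smith, E. Saksman, On singular integral and martingale transforms, *Trans. Amer. Math. Soc.* 362 (2010).

[GOP] D. Giachetti, F. Oliva, F. Petitta, 1-Laplacian type problems with strongly singular nonlinearities and gradient terms, arXiv:1910.13311.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

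[Gu] A. Guerra, Quasiconvexity of the Burkholder function on symmetric matrices, arXiv:2608.23388.

[HI] G. Huisken, T. Ilmanen, The inverse mean curvature flow and the Riemannian Penrose inequality, *J. Differential Geom.* 59 (2001).

[La] D. Lamberton, Équations d'évolution linéaires associées à des semi-groupes de contractions dans les espaces $L^p$, *J. Funct. Anal.* 72 (1987).

[LS] M. Latorre, S. Segura de León, Existence and comparison results for an elliptic equation involving the 1-Laplacian and $L^1$-data, arXiv:1607.06653.

[MOP] A. J. Martínez Aparicio, F. Oliva, F. Petitta, Existence and classification of solutions for singular 1-Laplacian equations with gradient terms, arXiv:2610.22027.

[MS] J. M. Mazón, S. Segura de León, A non-homogeneous elliptic problem dealing with the level set formulation of the inverse mean curvature flow, *J. Differential Equations* 259 (2015).

[OSS] Ouyang, Spector, Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$, arXiv:2608.18068.
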